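\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Pac}{P_{ac}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\im}{Im}

\title[Dispersive estimates under the optimal moment condition]
{Dispersive estimates for higher-order Schr\"odinger operators on the line:
the optimal moment condition, without spectral assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H=(-d^2/dx^2)^m+V$ on $\R$, with $m\ge2$ and $V$ real. We prove that
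$e^{-itH}\Pac(H)$ obeys the free dispersive, smoothing and pointwise kernel
estimates whenever $\int(1+|x|)^{2m-1}|V|\,dx<\infty$. Zero-energy resonances
of every kind and embedded eigenvalues are allowed. The weight is optimal: if
it is replaced by a weight that is $o(|x|^{2m-1})$, the dispersive estimate
fails for generic $V$. For $m=2$ this answers a question of Soffer, Wu and
Yao. Under the same hypothesis the wave operators are bounded on $L^p$,
$1<p<\infty$, and are of weak type $(1,1)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $m\ge2$ be an integer and let $V\in L^1(\R)$ be real. The operator
$H=(-d^2/dx^2)^m+V$ is defined as a form sum on $W^{m,2}(\R)$. We write $\Pac$
for the projection onto its absolutely continuous subspace, and
$\jb x=(1+x^2)^{1/2}$. We study the estimate
\begin{equation}\label{disp}
\|H^{\frac{\alpha}{2m}}e^{-itH}\Pac\|_{L^1\to L^\infty}
\le C|t|^{-\frac{1+\alpha}{2m}},\qquad t\ne0 .
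\end{equation}

\subsection{Previous results}
Suppose that $|V(x)|\lesssim\jb x^{-\beta}$ and that $H$ has no positive
eigenvalues.

For $m=2$, Soffer, Wu and Yao \cite[Theorem 1.3]{SWY} proved \eqref{disp} for
$0\le\alpha<1$. They assume $\beta>13$, $17$ or $25$, according as zero is a
regular point, a resonance of the first kind, or a resonance of the second
kind. They remark that their method can be adapted to $\beta>7$, $9$, $13$.
They also ask whether the resonant cases can be treated without additional
decay.

The strongest later results that we know are those of Cheng, Huang, Huang and
Zheng \cite{CHHZ}, which cover all $m$. Let $\mathbf k\in\{0,\dots,m\}$ be the
kind of the zero resonance. In dimension one they prove the pointwise bound
\eqref{point} below for $\alpha=0$ when $\beta>4m+4\mathbf k+3$. They prove
\eqref{disp} for $0<\alpha\le m-1$ when $\beta>4m+4\mathbf k+4$. Boundedness
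of the wave operators on $L^p$, $1<p<\infty$, is due to Mizutani, Wan and Yao
\cite{MWY} for $m=2$. Cheng, Soffer, Wu and Yao \cite{CSWY} proved it for all
$m$ when $\beta>4m+4\mathbf k+3$.

All these theorems exclude positive eigenvalues. This is a real restriction,
since such eigenvalues can occur even for $V\in C_c^\infty$ \cite{FSWY}.

For the second-order operator, the condition $\jb xV\in L^1$ suffices. This
was proved by Goldberg and Schlag \cite{GS} in the non-resonant case, and by
Egorova, Kopylova, Marchenko and Teschl \cite{EKMT} in general.

\subsection{New results}
Our only hypothesis is
\begin{equation}\label{A}
\int_\R\jb x^{2m-1}|V(x)|\,dx<\infty .
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{A}. For $0\le\alpha\le m-1$ and $t\neq0$, the operator
$H^{\alpha/2m}e^{-itH}\Pac$ has an integral kernel satisfying
\begin{equation}\label{point}
|K_\alpha(t,x,y)|\le C|t|^{-\frac{1+\alpha}{2m}}
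\Big(1+\frac{|x-y|}{|t|^{1/2m}}\Big)^{-\frac{m-1-\alpha}{2m-1}} .
\end{equation}
In particular, \eqref{disp} holds. More generally, let $\gamma\ge2$ and
$0\le\alpha\le\gamma/2-1$. Then the kernel of
$H^{\alpha/2m}\exp(-itH^{\gamma/2m})\Pac$ is bounded by
\begin{equation}\label{general}
C|t|^{-\frac{1+\alpha}{\gamma}}\big(1+|t|^{-1/\gamma}|x-y|\big)^{-\theta},
\qquad \theta=\frac{\gamma/2-1-\alpha}{\gamma-1}.
\end{equation}
\end{theorem}

Here the powers of $H$ are taken on $\Ran\Pac$. The kernel represents the
operator on the intersection of its domain with $L^1$. The constants may
depend on $V,m,\gamma,\alpha$.

For $m=2$ the hypothesis is $\jb x^3V\in L^1$. It allows unbounded potentials,
and it holds whenever $\beta>4$. The conditions for $|t|^{-1/4}$ decay compare
as follows.
\begin{center}
\begin{tabular}{l|ccc|c}
 & regular & first kind & second kind & positive eigenvalues\\ \hline
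\cite{SWY}, theorem & $\beta>13$ & $\beta>17$ & $\beta>25$ & excluded\\
\cite{SWY}, remark & $\beta>7$ & $\beta>9$ & $\beta>13$ & excluded\\
\cite{CHHZ} & $\beta>11$ & $\beta>15$ & $\beta>19$ & excluded\\
Theorem \ref{T1} & $\beta>4$ & $\beta>4$ & $\beta>4$ & allowed
\end{tabular}
\end{center}
Thus the question in \cite{SWY} has a positive answer. The case $m=\gamma=2$
gives $|t|^{-1/2}$ decay for the beam propagator $e^{-it\sqrt H}\Pac$, studied
in \cite{CWY}, under the same hypothesis.

\begin{theorem}\label{T2}
Assume \eqref{A}, and let $H_0=(-d^2/dx^2)^m$. The wave operators
$W_\pm=\text{\rm s-}\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}$ and their adjoints
are bounded on $L^p(\R)$ for $1<p<\infty$, and are of weak type $(1,1)$.
\end{theorem}

The weight in \eqref{A} cannot be lowered in Theorem \ref{T1}, even if the
usual spectral assumptions are added.

\begin{theorem}\label{T3}
\textup{(a)} Let $X$ be one of the following Banach spaces of real functions:
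\begin{itemize}
\item $L^1(\R,w\,dx)$, where $w\ge1$ is continuous and $w(x)=o(|x|^{2m-1})$ at
infinity;
\item $X_\beta=\{V\in C(\R):\jb x^\beta V(x)\to0\text{ at infinity}\}$, with
norm $\|\jb x^\beta V\|_\infty$, where $1<\beta<2m$.
\end{itemize}
For all $V$ in a dense $G_\delta$ subset of $X$ the following holds. The
operator $H$ has no positive eigenvalues, the equation $Hu=0$ has no nonzero
solution with $\jb x^{-m}u\in L^2$, and yet
\begin{equation}\label{fail}
\limsup_{t\to\infty}\ t^{\frac{1+\alpha}{2m}}
\|H^{\frac\alpha{2m}}e^{-itH}\Pac\|_{L^1\to L^\infty}=\infty
\quad\text{for every }\alpha\in[0,m-1].
\end{equation}

\textup{(b)} There is a continuous real $V$ with $V(x)=o(|x|^{-2m})$ for which
\eqref{fail} holds.
\end{theorem}

In (a), zero is a regular point in the sense of \cite{SWY,CHHZ}. In (b) we
make no claim about the spectrum. Theorems \ref{T1} and \ref{T3} together show
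that the bound $|V|\lesssim\jb x^{-\beta}$ implies \eqref{disp} if and only if
$\beta>2m$.

\subsection{Method}
We do not expand the resolvent at zero. We rescale each dyadic block of
frequencies to unit size and solve a finite-dimensional matching problem. As
the frequency tends to zero, this problem converges to the scattering problem
for a dilation-invariant point interaction. Dilation invariance makes the
limit problem uniquely solvable, whatever the kind of resonance. No rate of
convergence is needed, which is why \eqref{A} is enough. At an embedded
eigenvalue, the Lagrange identity shows that the singularity of the scattering
solutions is removable.

Several ingredients come from earlier work. Lemma \ref{jost} follows
Levinson's construction \cite[Chapter 3, \S8]{CL}. Comparing a solution with
the zero-energy solution that has the same Cauchy data is a device of Klaus
\cite{Kl} for $m=1$. Point interactions as scaling limits are classical
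\cite{AGHH}. The combination of a dyadic decomposition with van der Corput's
lemma is as in \cite{SWY}. So is the construction of a potential from a
prescribed zero-energy solution.

\subsection*{Notation}
Throughout,
\[
n=2m,\qquad D=-i\,d/dx,\qquad \omega_j=e^{i\pi j/m}\quad(0\le j<n),\qquad
I=[\tfrac12,2].
\]
Thus $H=D^n+V$, $\omega_0=1$, $\omega_m=-1$, and $\im\omega_j>0$ exactly when
$0<j<m$. The letters $\sigma,\tau$ denote signs. We write
$\jb{f,g}=\int f\bar g$ and $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$. We fix
$\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ near $[-1,1]$. All
potentials are real.

\section{Scattering solutions for integrable potentials}

In this section we assume only $V\in L^1$. A solution of
\begin{equation}\label{ode}
D^nu+Vu=\lambda^nu
\end{equation}
is a $C^{n-1}$ function, with $u^{(n-1)}$ locally absolutely continuous, that
satisfies the equation almost everywhere. The Lagrange bracket
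\[
[u,w](x)=\sum_{l=0}^{n-1}D^lu(x)\,\overline{D^{n-1-l}w(x)}
\]
is a nondegenerate Hermitian form in the Cauchy data at $x$. It satisfies
\begin{equation}\label{lagr}
\frac d{dx}[u,w]=i\big(D^nu\,\bar w-u\,\overline{D^nw}\big).
\end{equation}
In particular, it is constant when $u,w$ solve \eqref{ode} with the same real
$\lambda$.

\begin{lemma}\label{jost}
Let $J\subset(0,\infty)$ be a compact interval and let $\nu\in\{0,1,2,3\}$.
There are $\eta_0,C>0$, depending only on $m$ and $J$, with the following
property. Suppose that $R\ge0$ and
$\eta:=\int_{|x|\ge R}\jb x^\nu|V|\,dx\le\eta_0$. Then for $\lambda\in J$ there
are solutions $f_j^\pm(x,\lambda)$ of \eqref{ode}, $0\le j<n$, such that
\begin{equation}\label{jostf}
D^lf_j^\pm(x,\lambda)=e^{i\omega_j\lambda|x|}
\big((\pm\omega_j\lambda)^l+g^\pm_{jl}(x,\lambda)\big),
\qquad \pm x\ge0,\quad 0\le l<n .
\end{equation}
Here $g_{jl}^\pm(x,\lambda)\to0$ as $x\to\pm\infty$, and
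\[
\sup_{\pm x\ge R}\|g^\pm_{jl}(x,\cdot)\|_{C^\nu(J)}\le C\eta,\qquad
\sup_{\pm x\ge 0}\|g^\pm_{jl}(x,\cdot)\|_{C^\nu(J)}<\infty .
\]
\end{lemma}

\begin{proof}
By reflection it suffices to treat the sign $+$. Fix $j$ and put
\[
F(z)=\frac{i}{n\lambda^{n-1}}\Big(\mathbf 1_{z>0}
\sum_{p:\,\im\omega_p>\im\omega_j}\omega_pe^{i\omega_p\lambda z}
-\mathbf 1_{z<0}\sum_{p:\,\im\omega_p\le\im\omega_j}
\omega_pe^{i\omega_p\lambda z}\Big).
\]
The sum $\sum_p\omega_p^{l+1}$ equals $0$ for $0\le l<n-1$ and equals $n$ for
$l=n-1$. Hence $F\in C^{n-2}$ and $(D^n-\lambda^n)F=\delta_0$.

For $l<n$ let $K_l(z,\lambda)=e^{-i\omega_j\lambda z}D^lF(z)$. The exponentials
in $K_l$ decay exponentially for $z>0$ and are bounded for $z<0$. If
$0\le x<y$, then $|x-y|\le y$. Therefore
\[
\sup_{x\ge0}|\partial_\lambda^aK_l(x-y,\lambda)|\le C_a\jb y^a
\qquad(y\ge0,\ \lambda\in J,\ a\ge0).
\]
Define operators on $L^\infty(R,\infty)$ by
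\[
\mathcal K_lh(x)=\int_R^\infty K_l(x-y,\lambda)V(y)h(y)\,dy .
\]
By dominated convergence in $y$, they are $C^\nu$ functions of $\lambda$ in
operator norm, with $C^\nu$ norm $O(\eta)$.

For small $\eta_0$, the equation $h=1-\mathcal K_0h$ therefore has a solution
$h$ of size $O(1)$ in $C^\nu(J;L^\infty)$. Then
$f_j^+=e^{i\omega_j\lambda x}h$ solves \eqref{ode} on $[R,\infty)$, and
$g^+_{jl}=-\mathcal K_lh$. This gives the first bound. Dominated convergence
gives the limit as $x\to\infty$.

Finally, extend $f_j^+$ to $\R$ as a solution. The last bound follows because
the fundamental matrix of \eqref{ode} is entire in $\lambda$, locally
uniformly in $x$.
\end{proof}

The lemma with $\nu=0$ applies to every $V\in L^1$ once $R$ is large. By
\eqref{jostf} and Vandermonde's determinant, each of the families $(f_j^+)_j$
and $(f_j^-)_j$ is a basis of solutions. A combination involving some
$f_j^\pm$ with $j>m$ is unbounded at $\pm\infty$. Indeed, after division by its
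largest exponential growth factor, it is a nonzero trigonometric sum plus
$o(1)$.

A bounded solution with $\lambda>0$ thus has the form
$u=\sum_{j=0}^mc_j^\pm f_j^\pm$, and
\[
u(x)=\inc_\pm(u)\,e^{-i\lambda|x|}+\out_\pm(u)\,e^{i\lambda|x|}+o(1),
\qquad x\to\pm\infty .
\]
The incoming and outgoing amplitudes $\inc_\pm(u)=c_m^\pm$ and
$\out_\pm(u)=c_0^\pm$ are determined by these asymptotics. They do not depend
on the choices made in Lemma \ref{jost}. By \eqref{jostf},
\begin{equation}\label{limbr}
\lim_{x\to\pm\infty}[u,u](x)
=\pm n\lambda^{n-1}\big(|\out_\pm(u)|^2-|\inc_\pm(u)|^2\big).
\end{equation}
Since $[u,u]$ is constant, we obtain
\begin{equation}\label{flux}
|\out_+(u)|^2+|\out_-(u)|^2=|\inc_+(u)|^2+|\inc_-(u)|^2 .
\end{equation}
It follows that the eigenspace of $H$ at $\lambda^n>0$ consists exactly of the
bounded solutions with $\inc_+=\inc_-=0$. These decay exponentially, together
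with $n-1$ derivatives. Put
\[
\cE=\cE(V)=\{\lambda>0:\lambda^n\text{ is an eigenvalue of }H\}.
\]

\begin{lemma}\label{spec}
Let $V\in L^1$.

\textup{(a)} The set $\cE$ is countable and closed in $(0,\infty)$. For
$\lambda\in(0,\infty)\setminus\cE$ there is a unique bounded solution
$\psi_\sigma(\cdot,\lambda)$ with
$\inc_\tau(\psi_\sigma)=\delta_{\tau,-\sigma}$. The $2\times2$ matrix
$S_{\tau\sigma}(\lambda)=\out_\tau(\psi_\sigma)$ is unitary.

\textup{(b)} $H$ has no singular continuous spectrum. For bounded Borel $F$ and
$f,g\in L^1\cap L^2$,
\begin{equation}\label{stone}
\jb{F(H)\Pac f,g}=\frac1{2\pi}\sum_\sigma\int_0^\infty F(\lambda^n)
\jb{f,\psi_\sigma(\cdot,\lambda)}\jb{\psi_\sigma(\cdot,\lambda),g}\,d\lambda .
\end{equation}

\textup{(c)} Let $J\subset(0,\infty)\setminus\cE(V)$ be compact, and let
$V_l\to V$ in $L^1$. Then $J\cap\cE(V_l)=\emptyset$ for large $l$. The
solutions $\psi_\sigma$ for $V_l$ converge to those for $V$, uniformly on
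$\R\times J$.
\end{lemma}

\begin{proof}
Write $V=vUv$ with $v=|V|^{1/2}$ and $U(x)\in\{\pm1\}$. For
$0\le\arg\lambda<\pi/n$ let $G_\lambda$ be convolution with
\[
\frac{i}{n\lambda^{n-1}}\sum_{j=0}^{m-1}\omega_je^{i\omega_j\lambda|x|},
\]
and put $M(\lambda)=U+vG_\lambda v$. The operator $vG_\lambda v$ is continuous
in $\lambda\neq0$ in the Hilbert--Schmidt norm. For $\arg\lambda>0$ we have
$G_\lambda=(H_0-\lambda^n)^{-1}$, and the symmetric resolvent identity reads
\begin{equation}\label{res}
(H-\lambda^n)^{-1}=G_\lambda-G_\lambda vM(\lambda)^{-1}vG_\lambda .
\end{equation}
The last term is trace class, since $vG_\lambda$ and $G_\lambda v$ are
Hilbert--Schmidt. So the essential spectrum of $H$ is $[0,\infty)$.

Now let $\lambda>0$. For $h\in L^1$, the function $G_\lambda h$ is a multiple
of $e^{i\lambda|x|}$ plus $o(1)$ at each end of the line.

Suppose $M(\lambda)$ is not invertible. By the Fredholm alternative,
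$M(\lambda)g=0$ for some $g\ne0$. Then $u=-G_\lambda vg$ satisfies $g=Uvu$ and
$u=-G_\lambda Vu$. It is a nonzero bounded solution with zero incoming
amplitudes, so $\lambda\in\cE$.

Suppose instead that $M(\lambda)$ is invertible. Then $1+G_\lambda V$ is
invertible on $L^\infty$, with inverse
\[
\Omega_\lambda=1-G_\lambda vM(\lambda)^{-1}v .
\]
For any bounded solution $u$, the function $(1+G_\lambda V)u$ is a bounded free
solution with the same incoming amplitudes. Bounded free solutions are
combinations of $e^{\pm i\lambda x}$, and they are determined by these
amplitudes. Hence $\lambda\notin\cE$, and
$\psi_\sigma=\Omega_\lambda e^{i\sigma\lambda x}$ is the unique solution
required in (a).

Thus $\cE$ is the set where $M$ is not invertible, and so it is closed. It is
countable because $L^2$ is separable. Unitarity of $S$ follows from
\eqref{flux}. This proves (a). Part (c) follows from a Neumann series, because
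$\Omega_\lambda$ is bounded uniformly on $J$ and
$\|G_\lambda(V_l-V)\|_{L^\infty\to L^\infty}\le C_J\|V_l-V\|_1$.

By \eqref{res}, the matrix elements of the resolvent between $L^1$ functions
extend continuously to $\lambda\in(0,\infty)\setminus\cE$. The boundary value
is $\Omega_\lambda G_\lambda$. Taking adjoints in the $L^1$--$L^\infty$ pairing,
\[
\Omega_\lambda G_\lambda-G_\lambda^*\Omega_\lambda^*
=\Omega_\lambda(G_\lambda-G_\lambda^*)\Omega_\lambda^* .
\]
Since $-\bar\omega_j=\omega_{m-j}$, the kernel of $G_\lambda-G_\lambda^*$ is
$\frac{i}{n\lambda^{n-1}}\sum_\sigma e^{i\sigma\lambda(x-y)}$. Stone's formula
now shows that the spectral measure is absolutely continuous on
$\{\lambda^n:\lambda>0,\ \lambda\notin\cE\}$, with the density in
\eqref{stone}. The rest of the spectrum is countable. This proves (b).
\end{proof}

We denote the spectral density by
\[
E(\lambda;x,y)=\frac1{2\pi}\sum_\sigma
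\psi_\sigma(x,\lambda)\overline{\psi_\sigma(y,\lambda)} .
\]

\section{Uniform bounds at every frequency}

The following proposition is the main step of the paper.

\begin{proposition}\label{main}
Assume \eqref{A}. Then $\cE$ is finite and zero is not an eigenvalue of $H$.
The functions $\psi_\sigma(x,\cdot)$ and $S$ extend to $C^2$ functions on
$(0,\infty)$. At points of $\cE$, the extension of $\psi_\sigma$ is still a
bounded solution with $\inc_\tau(\psi_\sigma)=\delta_{\tau,-\sigma}$.

Moreover, for each $\ep>0$ there are functions $a,b,q_\sigma$ on $\R\times I$
such that, with $\tau$ the sign of $s$,
\begin{equation}\label{dec}
\psi_\sigma(s/\ep,\ep k)=\delta_{\tau,-\sigma}\,e^{-ik|s|}a(s,k)
+S_{\tau\sigma}(\ep k)\,e^{ik|s|}b(s,k)+q_\sigma(s,k).
\end{equation}
The functions $a,b$ do not depend on $\sigma$ and vanish for $|s|\le1$. With
$C,c>0$ independent of $\ep$ and $s$,
\begin{equation}\label{bds}
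\|S(\ep\,\cdot)\|_{C^2(I)}+\|a(s,\cdot)\|_{C^2(I)}+\|b(s,\cdot)\|_{C^2(I)}
+e^{c|s|}\|q_\sigma(s,\cdot)\|_{C^2(I)}\le C .
\end{equation}
For $|s|>1$ the same bounds hold for $\partial_sa$, $\partial_sb$ and
$\partial_sq_\sigma$.
\end{proposition}

We assume \eqref{A} for the rest of this section. Put
$V_\ep(s)=\ep^{-n}V(s/\ep)$. A function $u$ solves \eqref{ode} with
$\lambda=\ep k$ if and only if $w(s)=u(s/\ep)$ solves
\begin{equation}\label{sc}
D^nw+V_\ep w=k^nw .
\end{equation}
This change of variables preserves the amplitudes. Also,
\begin{equation}\label{tail}
\int_{|s|\ge r}|s|^{n-1}|V_\ep(s)|\,ds=\rho(r/\ep),\qquad\text{where}\quad
\rho(R)=\int_{|x|\ge R}|x|^{n-1}|V(x)|\,dx .
\end{equation}
By \eqref{A}, the function $\rho$ is bounded and tends to zero at infinity.

\subsection{Zero energy}\label{zero}
We use the following case of Levinson's theorem
\cite[Chapter 3, Theorem 8.1]{CL}. Let $\Lambda$ be a constant matrix with
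distinct eigenvalues $\mu_j$ and eigenvectors $\xi_j$, and let
$B\in L^1(0,\infty)$. Then $Y'=(\Lambda+B(z))Y$ has a basis of solutions
$e^{\mu_jz}(\xi_j+o(1))$ as $z\to\infty$.

In the equation $D^nu+Vu=0$, set $x=e^z$ and $Y=(x^lu^{(l)})_{0\le l<n}$. This
gives a system of the above form with $|B(z)|=e^{nz}|V(e^z)|$, which is
integrable by \eqref{A}. The eigenvalues of $\Lambda$ are $0,\dots,n-1$,
corresponding to the free solutions $x^j$. Hence there is a basis
$y_0,\dots,y_{n-1}$ of zero-energy solutions with
\[
y_j^{(l)}(x)=(x^j)^{(l)}+o(x^{j-l}),\qquad x\to+\infty,\quad 0\le l<n .
\]
There is a similar basis at $-\infty$. In particular, no nonzero solution lies
in $L^2$, so zero is not an eigenvalue.

Let $\mathcal N_d$ be the space of zero-energy solutions that are $O(\jb x^d)$
on $\R$. Then
\[
\{0\}=\mathcal N_{-1}\subset\mathcal N_0\subset\dots\subset\mathcal N_{n-1},
\qquad \dim\mathcal N_{n-1}=n .
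\]
For $d\ge0$ and $u\in\mathcal N_d$, the two limits
$\lim_{x\to\pm\infty}x^{-d}u(x)$ exist. Both vanish exactly when
$u\in\mathcal N_{d-1}$.

For each $d$, choose a basis of a complement of $\mathcal N_{d-1}$ in
$\mathcal N_d$. Together these form a basis $u_1,\dots,u_n$ of
$\mathcal N_{n-1}$. Let $d_j$ be the degree of $u_j$, and let $\ell_j^\pm$ be
its two limits. Define
\[
p_{j,\ep}(s)=\ep^{d_j}u_j(s/\ep),\qquad
p_j(s)=\ell_j^\pm s^{d_j}\quad(\pm s>0).
\]
The $p_j$ are linearly independent by construction. The $p_{j,\ep}$ solve
\eqref{sc} with $k=0$, and
\begin{equation}\label{pconv}
\sup_{\ep\le1,\ |s|\le1}|p_{j,\ep}(s)|<\infty,\qquad
\lim_{\ep\to0}p^{(l)}_{j,\ep}(s)=p_j^{(l)}(s)\quad(s\ne0,\ 0\le l<n).
\end{equation}

For a function $f$ that is smooth up to $0$ from each side, let
\[
\mathcal Bf=\big(f^{(l)}(0+),f^{(l)}(0-)\big)_{0\le l<n}\in\C^{2n}.
\]
The vectors $\mathcal Bp_1,\dots,\mathcal Bp_n$ are independent. Their span
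$\mathcal L$ has two properties.
\begin{itemize}
\item[(L1)] If $\mathcal Bf,\mathcal Bg\in\mathcal L$, then
$[f,g](0+)=[f,g](0-)$.
\item[(L2)] If $\mathcal Bf\in\mathcal L$ and $\mu>0$, then
$\mathcal B(f(\mu\,\cdot))\in\mathcal L$.
\end{itemize}
Property (L2) holds because each $p_j$ is homogeneous. For (L1), note that
$[p_{i,\ep},p_{j,\ep}]$ is constant on $\R$. By \eqref{pconv}, this gives
$[p_i,p_j](1)=[p_i,p_j](-1)$. By \eqref{lagr}, $[p_i,p_j]$ is constant on each
half-line. Now (L1) follows by sesquilinearity.

\subsection{Solutions on the unit interval}

\begin{lemma}\label{inner}
Consider either of the limits $\ep\to0$ and $\ep\to\infty$. For $1\le j\le n$
there are solutions $w_{j,\ep}(s,k)$ of \eqref{sc}, and solutions $w_j(s,k)$
of $D^nw=k^nw$ on $\R\setminus\{0\}$, with the following properties.

\textup{(a)} In this limit,
$\sup_{|s|\le1}\|w_{j,\ep}(s,\cdot)\|_{C^2(I)}=O(1)$, and
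\[
D^lw_{j,\ep}(\pm1,\cdot)\to D^lw_j(\pm1,\cdot)\quad\text{in }C^2(I),
\qquad 0\le l<n .
\]

\textup{(b)} Let $k\in I$ and $\zeta\in\C^n$. Suppose that, on each half-line,
$w=\sum_j\zeta_jw_j(\cdot,k)$ is a linear combination of the functions
$e^{i\omega_pk|s|}$, $0\le p<m$. Then $\zeta=0$.
\end{lemma}

\begin{proof}
The functions constructed below are entire in $k$. By Cauchy's estimates, it
suffices in (a) to prove boundedness and convergence uniformly for complex
$|k|\le3$.

\emph{The limit $\ep\to\infty$.}
Let $w_{j,\ep}$ and $w_j$ be the perturbed and free solutions on $\R$ with data
$w^{(l)}(0)=\delta_{l,j-1}$. Since $\|V_\ep\|_1=\ep^{1-n}\|V\|_1\to0$,
Gronwall's inequality gives (a). In (b), $w$ is a bounded free solution on
$\R$ with zero incoming amplitudes. Hence $w=0$ and $\zeta=0$.

\emph{The limit $\ep\to0$, part \textup{(a)}.}
Let $w_{j,\ep}$ be the solution of \eqref{sc} with the same Cauchy data at $0$
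as $p_{j,\ep}$. Let $\Gamma_\ep(\cdot,r)$ solve \eqref{sc} with $k=0$ and data
$\partial_s^l\Gamma_\ep(r,r)=\delta_{l,n-1}$. With
$\Gamma_0(s,r)=(s-r)^{n-1}/(n-1)!$ we have
\begin{equation}\label{volt}
\Gamma_\ep(s,r)=\Gamma_0(s,r)
-(-1)^m\int_r^s\Gamma_0(s,y)V_\ep(y)\Gamma_\ep(y,r)\,dy .
\end{equation}
For $0\le r<s$, the function $g(s)=|\Gamma_\ep(s,r)|/(s-r)^{n-1}$ therefore
satisfies
\[
g(s)\le1+\int_r^sy^{n-1}|V_\ep(y)|\,g(y)\,dy .
\]
By Gronwall's inequality and \eqref{tail}, $g\le C_0:=e^{\rho(0)}$. Insert this
bound into \eqref{volt} and its $s$-derivatives, and argue in the same way on
the negative half-line. For $|s|\le1$, $r$ between $0$ and $s$, and $0\le l<n$,
we obtain
\begin{equation}\label{gam}
|\Gamma_\ep(s,r)|\le C_0,\qquad
|\partial_s^l(\Gamma_\ep-\Gamma_0)(s,r)|\le C_0\,\rho(|r|/\ep).
\end{equation}

For $\ep\ge0$ put $T_\ep f(s)=\int_0^s\Gamma_\ep(s,r)f(r)\,dr$ on $[-1,1]$.
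Derivatives of order less than $n$ pass under this integral without boundary
terms. By \eqref{gam},
\[
\|T_\ep^N\|_{L^\infty\to L^\infty}\le\frac{C_0^N}{N!},\qquad
\|T_\ep-T_0\|_{L^\infty\to C^{n-1}}\le C\int_0^1\rho(r/\ep)\,dr\longrightarrow0 .
\]
Variation of constants gives
\begin{equation}\label{series}
w_{j,\ep}=p_{j,\ep}+\sum_{N\ge1}\big((-1)^mk^n\big)^NT_\ep^Np_{j,\ep}.
\end{equation}
By \eqref{pconv} and dominated convergence, $T_0p_{j,\ep}\to T_0p_j$ in
$C^{n-1}[-1,1]$. Hence $T_\ep^Np_{j,\ep}\to T_0^Np_j$ in this space for each
$N\ge1$. The norms of these terms are at most $CC_0^{N-1}/(N-1)!$. So we may
pass to the limit in the sum in \eqref{series}, uniformly for $|k|\le3$.

Together with \eqref{pconv}, this proves (a) with
\[
w_j=\sum_{N\ge0}\big((-1)^mk^n\big)^NT_0^Np_j .
\]
On each half-line this is an entire power series in $s$ that solves
$D^nw=k^nw$. The terms with $N\ge1$ vanish to order at least $n$ at $0$. Thus
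$\mathcal Bw_j=\mathcal Bp_j$.

\emph{The limit $\ep\to0$, part \textup{(b)}.}
We have $\mathcal Bw=\sum\zeta_j\mathcal Bp_j\in\mathcal L$. By (L1) and
\eqref{lagr}, $[w,w]$ has the same constant value on both half-lines. Let
$c^\pm$ be the coefficient of $e^{ik|s|}$ in $w$ on $\pm s>0$. As in
\eqref{limbr}, that constant equals both $nk^{n-1}|c^+|^2$ and
$-nk^{n-1}|c^-|^2$. Thus $c^\pm=0$, and $w$ decays exponentially.

For $\mu>1$ put $w^\mu(s)=w(\mu s)$. By (L2), $\mathcal Bw^\mu\in\mathcal L$.
Integrate \eqref{lagr} for the pair $w^\mu,w$ over the two half-lines. The
boundary terms at $0$ cancel by (L1), and so
\[
(\mu^n-1)k^n\int_\R w^\mu\,\bar w\,ds=0 .
\]
Divide by $\mu^n-1$ and let $\mu\downarrow1$. This gives $w=0$. Hence
$\sum\zeta_j\mathcal Bp_j=0$, and $\zeta=0$.
\end{proof}

\subsection{Proof of Proposition \ref{main}}\

\emph{Step 1: small and large $\ep$.} We have
\[
\int_{|s|\ge1}\jb s^2|V_\ep|\,ds\le2\ep^{3-n}\int_{|x|\ge1/\ep}x^2|V|\,dx .
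\]
Since $n\ge4$, the right side tends to zero as $\ep\to\infty$. It is at most
$2\rho(1/\ep)$, so it also tends to zero as $\ep\to0$. In both limits we may
apply Lemma \ref{jost} to \eqref{sc}, with $J=I$, $R=1$ and $\nu=2$. We get
solutions $f^\pm_{j,\ep}(s,k)$. Their errors $g^\pm_{jl}$ tend to zero in
$C^2(I)$, uniformly for $\pm s\ge1$.

Consider the $2n$ equations
\begin{equation}\label{match}
\sum_{j=1}^n\zeta_jD^lw_{j,\ep}(\pm1,k)
-\sum_{j=0}^{m-1}c_j^\pm D^lf^\pm_{j,\ep}(\pm1,k)
=\delta_{\pm,-\sigma}D^lf^\pm_{m,\ep}(\pm1,k),\qquad0\le l<n,
\end{equation}
in the $2n$ unknowns $\zeta_j,c_j^\pm$. In each limit, the matrix and the right
side converge in $C^2(I)$.

The limit matrix is invertible for every $k\in I$. Indeed, for a null vector,
uniqueness for the Cauchy problem gives
\[
\sum_j\zeta_jw_j(s,k)=\sum_{j<m}c_j^\pm e^{i\omega_jk|s|},\qquad \pm s>0 .
\]
By Lemma \ref{inner}(b), $\zeta=0$. Then all $c_j^\pm$ vanish as well.

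Since $I$ is compact, there are $0<\ep_0<\ep_1$ with the following property.
For $\ep\le\ep_0$ and for $\ep\ge\ep_1$, the system \eqref{match} is uniquely
solvable on $I$, and its solution is bounded in $C^2(I)$ uniformly in $\ep$.

For such $\ep$, invertibility implies that the $w_{j,\ep}$ form a basis of
solutions. An eigenfunction would therefore give a nonzero null vector, so
$\ep I\cap\cE=\emptyset$. If $(\zeta,c)$ solves \eqref{match}, then
$\sum\zeta_jw_{j,\ep}$ is a bounded solution with incoming amplitudes
$\delta_{\pm,-\sigma}$. It therefore equals $\psi_\sigma(s/\ep,\ep k)$, and
$c_0^\tau=S_{\tau\sigma}(\ep k)$.

For $\tau s>1$ set
\begin{equation}\label{defab}
a=e^{ik|s|}f^\tau_{m,\ep},\qquad b=e^{-ik|s|}f^\tau_{0,\ep},\qquad
q_\sigma=\sum_{0<j<m}c_j^\tau f^\tau_{j,\ep}.
\end{equation}
For $|s|\le1$ set $a=b=0$ and $q_\sigma=\sum\zeta_jw_{j,\ep}$. Then \eqref{dec}
holds. The bounds \eqref{bds}, and those for the $s$-derivatives, follow from
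\eqref{jostf} with $l=0,1$ and from Lemma \ref{inner}(a).

\emph{Step 2: intermediate $\ep$ and embedded eigenvalues.}
Let $J=[\ep_0/2,2\ep_1]$. By Step 1, $\cE$ is a compact subset of the interior
of $J$. Since $n-1\ge3$, we may apply Lemma \ref{jost} to $V$ on $J$, with
$\nu=3$ and $R$ large.

Write $\vec u\in\C^n$ for the Cauchy data of a solution $u$ at $0$, and regard
$[\cdot,\cdot]$ as a form on these data. For $c=(c_j^\pm)_{0\le j<m}\in\C^n$ put
\[
A(\lambda)c=\sum_{j<m}\big(c_j^+\vec f_j^{\,+}(\lambda)
-c_j^-\vec f_j^{\,-}(\lambda)\big),\qquad
h_\sigma(\lambda)=\sigma\vec f_m^{\,-\sigma}(\lambda).
\]
Both $A$ and $h_\sigma$ are $C^3$ on $J$. The function defined on $\tau x>0$ by
\begin{equation}\label{glue}
\delta_{\tau,-\sigma}f_m^\tau+\sum_{j<m}c_j^\tau f_j^\tau
\end{equation}
is a solution on $\R$ exactly when $A(\lambda)c=h_\sigma(\lambda)$. Similarly,
$\ker A(\lambda)$ is isomorphic to the eigenspace of $H$ at $\lambda^n$. So for
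$\lambda\notin\cE$, the solution $\psi_\sigma$ is given by \eqref{glue} with
$c=A^{-1}h_\sigma$. We show that $A^{-1}h_\sigma$ extends across $\cE$ as a
$C^2$ function.

Let $\lambda_0\in\cE$, with eigenspace $\mathcal H_0$. For
$\phi\in\mathcal H_0$ and $0\le j\le m$, the constant
$[f_j^\pm(\cdot,\lambda_0),\phi]$ is zero, as one sees by letting
$x\to\pm\infty$. The bracket is nondegenerate and
$\dim\ker A(\lambda_0)=\dim\mathcal H_0$. Counting dimensions gives
\begin{equation}\label{range}
\Ran A(\lambda_0)=\{\xi\in\C^n:[\xi,\vec\phi\,]=0
\text{ for all }\phi\in\mathcal H_0\}.
\end{equation}
The case $j=m$ then shows that $h_\sigma(\lambda_0)\in\Ran A(\lambda_0)$.

Take $0\ne c\in\ker A(\lambda_0)$. Define
$u_\lambda=\sum_{j<m}c_j^\pm f_j^\pm(\cdot,\lambda)$ on $\pm x>0$. Then
$\phi=u_{\lambda_0}$ is an eigenfunction. Integrating \eqref{lagr} over the two
half-lines gives
\[
[A(\lambda)c,\vec\phi\,]=-i(\lambda^n-\lambda_0^n)\int_\R u_\lambda\bar\phi\,dx .
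\]
The $u_\lambda$ are uniformly bounded and $\phi\in L^1$. Dividing by
$\lambda-\lambda_0$ and passing to the limit, we get
\[
[A'(\lambda_0)c,\vec\phi\,]=-in\lambda_0^{n-1}\|\phi\|_2^2\ne0 .
\]
By \eqref{range}, this proves
\begin{equation}\label{trans}
A'(\lambda_0)c\notin\Ran A(\lambda_0)\qquad\text{for }0\ne c\in\ker A(\lambda_0).
\end{equation}

Let $P$ be a projection in $\C^n$ with kernel $\Ran A(\lambda_0)$. Multiply $A$
and $h_\sigma$ on the left by $(1-P)+(\lambda-\lambda_0)^{-1}P$, and call the
results $\tilde A$ and $\tilde h_\sigma$. The functions $PA$ and $Ph_\sigma$
are $C^3$ and vanish at $\lambda_0$. Hence $\tilde A$ and $\tilde h_\sigma$
extend to $C^2$ functions, with
\[
\tilde A(\lambda_0)=A(\lambda_0)+PA'(\lambda_0).
\]
A null vector $c$ of this matrix satisfies $A(\lambda_0)c=0$ and
$PA'(\lambda_0)c=0$. By \eqref{trans}, $c=0$. Thus $\tilde A$ is invertible
near $\lambda_0$. It follows that $\lambda_0$ is isolated in $\cE$, and that
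$A^{-1}h_\sigma=\tilde A^{-1}\tilde h_\sigma$ is $C^2$ across $\lambda_0$.

Therefore $\cE$ is finite, and \eqref{glue} represents $\psi_\sigma$ on all of
$J$ with coefficients in $C^2(J)$. For $\ep_0\le\ep\le\ep_1$ and $\tau s>1$,
define $a,b,q_\sigma$ by \eqref{defab} with
$f^\tau_{j,\ep}(s,k):=f_j^\tau(s/\ep,\ep k)$. For $|s|\le1$ put $a=b=0$ and
$q_\sigma=\psi_\sigma(s/\ep,\ep k)$. Since $\ep$ lies in a compact subset of
$(0,\infty)$, the required bounds follow from the last bound in Lemma
\ref{jost}. \qed

\section{Proof of Theorem \ref{T1}}

It suffices to prove \eqref{general}, since \eqref{point} is the case
$\gamma=n$.

Fix $x,y$, and let $r_1,\dots,r_4$ be the numbers $\pm|x-y|$ and
$\pm(|x|+|y|)$. Each satisfies $|r_j|\ge|x-y|$. We claim that
\begin{equation}\label{dens}
E(\ep k;x,y)=\sum_{j=1}^4e^{i\ep r_jk}B_{j,\ep}(k),\qquad
\|B_{j,\ep}\|_{C^2(I)}\le C,
\end{equation}
with $C$ independent of $\ep,x,y$.

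To see this, multiply out \eqref{dec} at $s=\ep x$ and $s'=\ep y$, which have
signs $\tau$ and $\tau'$. Both functions $e^{\pm ik|s|}q_\sigma(s,k)$ are
uniformly bounded in $C^2(I)$. So every product that contains $q_\sigma$ can be
given one of the phases $\pm k(|s|+|s'|)$. The products $a\bar b$ and $b\bar a$
already have these phases. Since $SS^*=1$, the remaining products, summed over
$\sigma$, equal
\[
\delta_{\tau\tau'}\Big(e^{-ik(|s|-|s'|)}a(s,k)\overline{a(s',k)}
+e^{ik(|s|-|s'|)}b(s,k)\overline{b(s',k)}\Big).
\]
When $\tau=\tau'$ we have $|s|-|s'|=\pm\ep|x-y|$. This proves \eqref{dens}.

Choose $0\le\kappa\in C_c^\infty(\frac12,2)$ with
$\sum_{\ep\in2^{\mathbb Z}}\kappa(\lambda/\ep)=1$ for $\lambda>0$. By
\eqref{stone} and \eqref{dens}, the part of the operator cut off by
$\kappa(\lambda/\ep)$ has a kernel that is a sum of four terms of the form
\[
\mathcal I_\ep=\ep^{1+\alpha}\int e^{i\Phi(k)}k^\alpha\kappa(k)B_\ep(k)\,dk,
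\qquad \Phi(k)=-t\ep^\gamma k^\gamma+\ep rk .
\]
Here $r=r_j$ does not depend on $\ep$. Put $\mu=\ep|t|^{1/\gamma}$ and
$z=|r||t|^{-1/\gamma}$. We will show that
\begin{equation}\label{sum}
|t|^{\frac{1+\alpha}\gamma}\sum_{\ep\in2^{\mathbb Z}}|\mathcal I_\ep|
\le C(1+z)^{-\theta}.
\end{equation}
This proves the theorem. Indeed, the partial sums of the kernels then converge
boundedly to a function that obeys \eqref{general}. On the domain of the
operator, the corresponding partial sums of operators converge strongly, by
the spectral theorem.

The number $\mu$ runs over a geometric progression with ratio $2$. On $I$ we
have $|\Phi''|\asymp\mu^\gamma$. Call $\ep$ \emph{stationary} if
$C_1^{-1}\mu^{\gamma-1}\le z\le C_1\mu^{\gamma-1}$, where $C_1=C_1(\gamma)$ is
large.

There are $O(1)$ stationary values of $\ep$. By van der Corput's lemma
\cite[Chapter VIII, \S1]{St}, each contributes to the left side of \eqref{sum}
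at most
\[
C\mu^{1+\alpha}(1+\mu^\gamma)^{-1/2}\le C'(1+z)^{-\theta}.
\]

For the other values of $\ep$ we have $|\Phi'|\gtrsim\mu^\gamma+\mu z$ on $I$.
One integration by parts, together with the trivial bound, shows that their
total contribution is at most
\[
C\sum_\mu\frac{\mu^{1+\alpha}}{1+\mu^\gamma+\mu z}
\le Cz^{-\vartheta}\sum_\mu
\frac{\mu^{1+\alpha-\vartheta}}{(1+\mu^\gamma)^{1-\vartheta}},
\qquad\vartheta\in\{0,\theta\}.
\]
Since $0\le\theta<\frac12$, we have
$\vartheta<1+\alpha\le\gamma/2<\gamma(1-\vartheta)$. So the last sum is
uniformly bounded. Taking $\vartheta=0$ for $z\le1$ and $\vartheta=\theta$ for
$z>1$ gives \eqref{sum}. \qed

\section{Proof of Theorem \ref{T2}}

The resolvent difference in \eqref{res} is trace class. So $W_\pm$ exist, by
the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}. Since
$W_+f=\overline{W_-\bar f}$, it suffices to treat $W=W_-$.

Let $\hat f\in C_c^\infty$ be supported where $|\xi|\notin\cE\cup\{0\}$, and let
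$g\in C_c^\infty$. Write $W$ as an Abel limit and integrate by parts in $t$.
This gives the usual stationary formula
\[
\jb{Wf,g}=\jb{f,g}-\lim_{\eta\downarrow0}\frac1{2\pi}\int\hat f(\xi)\,
\jb{(H-\xi^n-i\eta)^{-1}Ve^{i\xi\,\cdot},g}\,d\xi .
\]
The boundary value of the resolvent is $\Omega_\lambda G_\lambda$ with
$\lambda=|\xi|$, and $\Omega_\lambda G_\lambda V=1-\Omega_\lambda$. Hence
\[
Wf(x)=\frac1{2\pi}\sum_\sigma\int_0^\infty
\psi_\sigma(x,\lambda)\hat f(\sigma\lambda)\,d\lambda .
\]
Such $f$ are dense in $L^2$, and $\psi_\sigma$ is bounded. So $W$ is the strong
sum over $\ep\in2^{\mathbb Z}$ of the operators $W\kappa(|D|/\ep)$, whose
kernels are
\[
W_\ep(x,y)=\frac\ep{2\pi}\sum_\sigma\int\kappa(k)\psi_\sigma(x,\ep k)
e^{-i\sigma\ep ky}\,dk .
\]

By Proposition \ref{main}, the integrand is a sum of terms
$e^{i\ep k(\pm|x|-\sigma y)}$ times amplitudes that are uniformly bounded in
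$C^2$. The same is true after applying $\ep^{-1}\partial_y$. For $\ep|x|>1$ it
is also true after applying $\ep^{-1}\partial_x$.

Put $W^0_\ep=\chi(\ep x)W_\ep$ and $W^1_\ep=W_\ep-W^0_\ep$. Two integrations by
parts give
\[
|W_\ep^0(x,y)|\le\frac{C\ep}{(1+\ep|x|+\ep|y|)^2},\qquad
|W^1_\ep(x,y)|+\ep^{-1}|\nabla W^1_\ep(x,y)|
\le\frac{C\ep}{(1+\ep\,||x|-|y||)^2}.
\]
In the first bound we used that $\ep|x|\le2$ on the support of $W^0_\ep$.

The kernel $W^0=\sum W^0_\ep$ is thus bounded by $C/(|x|+|y|)$. By Hilbert's
inequality, $W^0$ and its adjoint are bounded on $L^p$ for $1<p<\infty$. They
are of weak type $(1,1)$, because they map $f$ to a function bounded by
$C\|f\|_1/|x|$.

It follows that $W^1=W-W^0$ is bounded on $L^2$. Identify $L^2(\R)$ with two
copies of $L^2(0,\infty)$. Then $W^1$ becomes a matrix of four operators. Off
the diagonal, their kernels are $K(x,y)=\sum_\ep W^1_\ep(\tau x,\tau'y)$ for
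$x,y>0$. Sum the bounds above, using $\min(1,\ep h)\le(\ep h)^{1/2}$. For
$|y-y'|\le|x-y|/2$ we get
\[
|K(x,y)|\le\frac C{|x-y|},\qquad
|K(x,y)-K(x,y')|+|K(y,x)-K(y',x)|\le\frac{C|y-y'|^{1/2}}{|x-y|^{3/2}} .
\]
These are therefore $L^2$-bounded Calder\'on--Zygmund operators on the
half-line. They and their adjoints are of weak type $(1,1)$ and are bounded on
$L^p$ for $1<p<\infty$; see \cite[Chapter I, \S5]{St}. \qed

\section{Proof of Theorem \ref{T3}}

For $V\in L^1$ define
\[
\cM(V)=\sup_{x\in\R,\ 0<\lambda\le1}\ \frac1\lambda\int_0^\lambda E(k;x,x)\,dk
\ \in[0,\infty].
\]
By Lemma \ref{spec}(c) and Fatou's lemma, $\cM$ is lower semicontinuous on
$L^1$.

\begin{lemma}\label{nec}
If $V\in L^1$ and $\cM(V)=\infty$, then \eqref{fail} holds.
\end{lemma}

\begin{proof}
Suppose the upper limit in \eqref{fail} is finite for some $\alpha$. Taking
adjoints, we see that \eqref{disp} holds for $|t|\ge T$, for some $T>0$. The
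form domain $W^{m,2}$ embeds in $L^\infty$, so for $f\in C_c^\infty$ we also have
\begin{equation}\label{sob}
|\jb{F(H)\Pac f,f}|\le C\|f\|_1^2\,\sup_{z\ge0}\,(1+z)|F(z)| .
\end{equation}

Let $h(t)=(4\pi)^{-1/2}e^{-t^2/4}$. For $0<\lambda\le1$ write
\[
e^{-(z/\lambda^n)^2}=\lambda^n\int h(\lambda^nt)\chi(t/T)e^{-itz}\,dt
+\lambda^n\int h(\lambda^nt)\big(1-\chi(t/T)\big)e^{-itz}\,dt .
\]
The first integral is bounded in the Schwartz class, uniformly in $\lambda$.
Multiply the identity by $z^{\alpha/n}$. Apply \eqref{sob} to the first term and
\eqref{disp} to the second. Since $(1+\alpha)/n<1$, we obtain
\[
\jb{H^{\alpha/n}e^{-(H/\lambda^n)^2}\Pac f,f}
\le C(\lambda^n+\lambda^{1+\alpha})\|f\|_1^2\le2C\lambda^{1+\alpha}\|f\|_1^2 .
\]
Let $f$ run through an approximate identity at $x$. By \eqref{stone} and
Fatou's lemma, $\int_{\lambda/2}^\lambda E(k;x,x)\,dk\le C'\lambda$, uniformly
in $x$. Summing over dyadic intervals gives $\cM(V)<\infty$.
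\end{proof}

\begin{lemma}\label{low}
Let $V\in C_c^\infty$, and let $u$ be a bounded solution of $D^nu+Vu=0$. Then
$u$ is constant near $\pm\infty$, and
\[
\|u\|_\infty^2\le C_m\,\cM(V)\max_\pm|u(\pm\infty)|^2 ,
\]
where $C_m$ depends only on $m$.
\end{lemma}

\begin{proof}
Near $\pm\infty$ the function $u$ is a bounded polynomial, hence constant. Put
$c=\max_\pm|u(\pm\infty)|$ and $f_L=\chi(x/L)u$. For large $L$,
\[
\|f_L\|_2^2\le4c^2L+O(1),\qquad\|Hf_L\|_2^2\le C_mc^2L^{1-2n}.
\]
By \eqref{stone} and the Cauchy--Schwarz inequality,
\[
\|\Pac f_L\|_\infty^2\le\big(\|f_L\|_2^2+L^{2n}\|Hf_L\|_2^2\big)\,
\sup_x\int_0^\infty\frac{E(k;x,x)}{1+(Lk)^{2n}}\,dk .
\]
A dyadic decomposition bounds the integral over $(0,1)$ by $C_m\cM(V)/L$. The
integral over $(1,\infty)$ is $O(L^{-2n})$, since $E$ is bounded by Proposition
\ref{main}. Therefore
\[
\limsup_{L\to\infty}\|\Pac f_L\|_\infty^2\le C_m\cM(V)c^2 .
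\]

It remains to show that $(1-\Pac)f_L\to0$ uniformly. Suppose that $V$ is
supported in $(-R,R)$. The embedding $W^{m,2}(-R,R)\subset L^2(-R,R)$ is
compact, so the form of $H$ is nonnegative on a subspace of finite codimension.
Thus $H$ has finitely many negative eigenvalues.

By Lemma \ref{spec} and Proposition \ref{main}, the range of $1-\Pac$ is then
spanned by finitely many orthonormal eigenfunctions $\phi_j$. They are bounded,
and their eigenvalues $z_j$ are nonzero. Hence
\[
(1-\Pac)f_L=\sum_jz_j^{-1}\jb{Hf_L,\phi_j}\phi_j\longrightarrow0
\quad\text{in }L^\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(a)}]
The space $X$ embeds continuously in $L^1$, and $C_c^\infty$ is dense in $X$.
We show that the three countable families of sets below consist of closed,
nowhere dense subsets of $X$. The result then follows from Baire's theorem and
Lemma \ref{nec}.

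\emph{Step 1: the sets $\{V:\cM(V)\le N\}$, $N\in\mathbb N$.}
These sets are closed by lower semicontinuity. Fix $V_0\in C_c^\infty$ and
$0<\delta<1$. Let $u\ne0$ be a real solution of $D^nu+V_0u=0$. Near each of
$\pm\infty$ it is a nonzero polynomial. For large $R$ put
\[
u_R(x)=\chi(x/R)u(x)+\big(1-\chi(x/R)\big)\,\delta\,u(\pm R),\qquad\pm x\ge0 .
\]
For $\pm x\ge R$ we have $u(x)/u(\pm R)\ge1$, and hence
$u_R(x)/u(\pm R)\ge\delta$. In the same region, $u_R^{(n)}$ is supported in
$R<|x|<2R$ and is bounded by $CR^{-n}|u(\pm R)|$.

Define
\[
V_R=V_0-\mathbf 1_{|x|\ge R}\,\frac{D^nu_R}{u_R}\in C_c^\infty .
\]
Then $D^nu_R+V_Ru_R=0$, and
\[
|V_R-V_0|\le C\delta^{-1}R^{-n}\mathbf 1_{R\le|x|\le2R}.
\]
By the assumptions on $w$ and $\beta$, we have $V_R\to V_0$ in $X$ as
$R\to\infty$.

On the other hand, $u_R(\pm\infty)=\delta u_R(\pm R)$. Lemma \ref{low} gives
$\cM(V_R)\ge C_m^{-1}\delta^{-2}$. Since $\delta$ is arbitrary, the set
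$\{\cM\le N\}$ has empty interior.

\emph{Step 2: zero energy.}
For $N\in\mathbb N$, let $Z_N$ be the set of $V\in X$ that admit a zero-energy
solution $u$ with $|\vec u|=1$ and $\|\jb x^{-m}u\|_2\le N$. This set is closed,
by compactness of the unit sphere, continuous dependence for the Cauchy
problem, and Fatou's lemma.

Suppose that $V\in Z_N$ is supported in $(-R,R)$. Then $u$ is a polynomial of
degree less than $m$ on each side of the support. Therefore
\[
u^{(l)}(\pm R)=0,\qquad m\le l<n .
\]
These are $n$ linear equations for $\vec u$, so their determinant $\Delta(V)$
vanishes.

Take a nonzero $V_1\ge0$ in $C_c^\infty(-R,R)$. A zero-energy solution for
$V_1$ with these boundary conditions satisfies
$\int_{-R}^R(|u^{(m)}|^2+V_1|u|^2)\,dx=0$, so it vanishes. Hence
$\Delta(V_1)\ne0$.

For any $V_0\in C_c^\infty(-R,R)$, the function
$\zeta\mapsto\Delta(V_0+\zeta(V_1-V_0))$ is thus entire and not identically
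zero. It is nonzero for all small real $\zeta\ne0$. So $Z_N$ has empty
interior.

\emph{Step 3: the sets $\{V:\cE(V)\cap J\ne\emptyset\}$, where $J=[1/N,N]$.}
These sets are closed by Lemma \ref{spec}(c). For $V\in C_c^\infty$, let
$d(V)\le n$ be the largest multiplicity of an eigenvalue $\lambda^n$ with
$\lambda\in J$. Put $d(V)=0$ if there is no such eigenvalue.

We claim that if $d(V)\ge1$, then there is a real $Q\in C_c^\infty$ with
$d(V+\zeta Q)<d(V)$ for all small real $\zeta\ne0$. Applying this at most $n$
times shows that the potentials with $d=0$ are dense in $X$, as required.

Let $\psi_+$ be the scattering solution for $V$, extended across $\cE(V)$ by
Proposition \ref{main}. For each of the finitely many
$\lambda_0\in\cE(V)\cap J$, fix an eigenfunction $\phi_{\lambda_0}$. A nonzero
solution cannot vanish on an interval, so
$\phi_{\lambda_0}\overline{\psi_+(\cdot,\lambda_0)}\not\equiv0$. By avoiding
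finitely many proper subspaces, we can choose a real $Q\in C_c^\infty$ with
\begin{equation}\label{fgr}
\int Q\,\phi_{\lambda_0}\,\overline{\psi_+(\cdot,\lambda_0)}\,dx\ne0
\qquad\text{for all }\lambda_0\in\cE(V)\cap J .
\end{equation}

Suppose the claim fails for this $Q$. Then there are nonzero $\zeta_l\to0$ and
$\lambda_l\in J$ such that $V+\zeta_lQ$ has $d(V)$ eigenfunctions $\phi_{l,i}$
at $\lambda_l^n$, with orthonormal Cauchy data at $0$. Pass to a subsequence so
that $\lambda_l\to\lambda_0$ and these data converge. The $\phi_{l,i}$ then
converge, locally in $C^{n-1}$, to independent solutions $\phi_i$ of
\eqref{ode} at $\lambda_0$.

Outside a fixed compact set, each $\phi_{l,i}$ is a combination of the
functions $e^{i\omega_j\lambda_l|x|}$, $0<j<m$. This property passes to the
limit. So the $\phi_i$ are eigenfunctions. By the definition of $d(V)$, they
span the eigenspace at $\lambda_0^n$.

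Integrating \eqref{lagr} over $\R$ gives
\[
\zeta_l\int Q\,\phi_{l,i}\,\overline{\psi_+(\cdot,\lambda_l)}\,dx=0 .
\]
Divide by $\zeta_l$ and let $l\to\infty$. We get
$\int Q\phi_i\overline{\psi_+(\cdot,\lambda_0)}\,dx=0$ for every $i$. This
contradicts \eqref{fgr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}\textup{(b)}]
Let $X_n$ be the space $X_\beta$ with $\beta=n$. Let $\mathcal R$ be the set of
$V\in C_c^\infty$ that have a nonzero bounded zero-energy solution. It contains
$V=0$. Its closure $\overline{\mathcal R}$ in $X_n$ is a nonempty complete
metric space.

Fix $V_0\in\mathcal R$, with bounded solution $u$, and fix $0<\delta<1$. For
large $R$ put $\eta_R(x)=1$ for $|x|\le R$, and
\[
\eta_R(x)=\delta+(1-\delta)\,\chi\Big(\frac{\log|x|}{\log R}\Big)
\qquad\text{for }|x|\ge R .
\]
The function $u$ is constant on each component of $\{|x|\ge R\}$. So $\eta_Ru$
is a bounded zero-energy solution for the potential
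$V_R=V_0-D^n\eta_R/\eta_R$, and $V_R\in\mathcal R$. Moreover,
\[
|V_R-V_0|\le\frac{C}{\delta\log R}\,|x|^{-n}\mathbf 1_{|x|\ge R},
\]
so $V_R\to V_0$ in $X_n$. Lemma \ref{low} gives
$\cM(V_R)\ge C_m^{-1}\delta^{-2}$.

Hence each closed set $\{\cM\le N\}\cap\overline{\mathcal R}$ is nowhere dense
in $\overline{\mathcal R}$. By Baire's theorem, some
$V\in\overline{\mathcal R}\subset X_n$ has $\cM(V)=\infty$. Lemma \ref{nec}
completes the proof.
\end{proof}

\end{document}
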